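\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Identities of finite modular lattices]{On identities in eight
variables valid in finite modular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Herrmann's theorem that validity in all
finite modular lattices is undecidable for identities in a fixed number
of variables. Eight variables suffice. Minsky machines are encoded in
finite rings with an automorphism, and the lattice models come from a
single Hall--Dilworth glueing.
\end{abstract}

\maketitle

\section{Introduction}

Unsolvability results for modular lattices usually pass through von
Neumann's coordinate rings of frames. In this way Hutchinson
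\cite{hutch} and Lipshitz \cite{lip} found finite presentations with
unsolvable word problem. Identities are harder to deal with, since they
have no premises in which to state relations.

Freese \cite{fr} overcame this for the free modular lattice on five
generators. He started from Huhn's theorem \cite{huhn} that frames are
projective and glued two frames along a line. The integers of one
coordinate ring then become elements of the other which can be
prescribed in the models, yet survive the passage to subquotients. Such
elements are now called \emph{stable}. Herrmann \cite{fm4} settled the
case of four generators by means of skew frames and a twisted glueing
of many components.

The main theorem of Herrmann \cite{h} concerns finite lattices. It says
that the identities in $n+6$ variables valid in all finite modular
lattices form a non-recursive set. Here $n$ is the number of generators
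of a presentation whose word problem for finite groups is unsolvable,
as provided by Slobodskoi \cite{slo}. The argument arranges $n$ skew
frames into a tower and reduces the tower once for each generator and
each relation. Its stable terms and the components of its models are
taken from \cite{fm4}.

In the present note the only source of unsolvability is the following.
The conventions are fixed in Subsection~\ref{mach}.

\begin{thm}[Minsky \cite{min}]\label{minsky}
No recursive set of two-counter machines contains all accepting
machines and no rejecting machine.
\end{thm}

\begin{thm}\label{main}
No algorithm decides whether an identity in $8$ variables holds in all
finite modular lattices. In particular, there is none for identities
in $n+6$ variables, with $n$ as above.
\end{thm}

The second claim follows from the first because $n\geq 2$: cyclic
groups are residually finite and have solvable word problem. For finite
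orthomodular lattices, an analogous result in sixty variables has
recently been obtained by Higuchi \cite{hig}, using different methods.

Besides Theorem~\ref{minsky}, the proof quotes two classical results,
von Neumann's ring and the Hall--Dilworth glueing (Facts~\ref{vn}
and~\ref{hd}). It needs neither Slobodskoi's theorem nor any result of
\cite{fm4,h}. Skew frames, towers, and glued sums are replaced by one
fixed presentation, whose projectivity takes a few lines. No ring
relation is forced by reducing frames. Instead, the defects of all
relations are collected on one side of an inequality.

Several ideas are borrowed. Stable elements, and their construction
from integers, are due to Freese \cite{fr}. Lemma~\ref{proj} is a
variant of Huhn's theorem, and twisted glueings occur in \cite{fm4}.
The use of Minsky machines for finite algebras, with counters that wrap
around, goes back to Gurevich; see \cite{sap}. Packing several
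generators into their join is a standard device, cf.\ \cite{htz}.

Section~\ref{rings} translates machines into equations over finite
rings with an automorphism. Sections~\ref{pres} and~\ref{coor} obtain
such a ring by lattice terms in any finite modular lattice. The models
are built in Section~\ref{models}, and the identity is written down in
Section~\ref{unsolv}.

\section{Machines and reduction to ring equations}\label{rings}

\subsection{Machines}\label{mach}
A \emph{machine} $M$ has finitely many states, among them
$q_0,q_+,q_-$. Its configurations are the pairs $(q,x)$ with $q$ a
state and $x=(x_1,x_2)\in\mathbb Z^2$. Each state $q\neq q_\pm$ carries
one instruction, of one of the following types.
\begin{itemize}
\item[(A)] Add $v\in\{(\pm1,0),(0,\pm1)\}$ to $x$ and pass to $q'$.
\item[(T)] Pass to $q'$ if $x_i=0$, and to $q''$ otherwise.
\end{itemize}
Suppose that the counters stay nonnegative in the run from $(q_0,0)$.
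Then $M$ \emph{accepts} if this run ends at $(q_+,0)$, and
\emph{rejects} if it ends in state $q_-$. Minsky showed that such
machines compute all partial recursive functions, on coded input.
Theorem~\ref{minsky} is this result applied to a $\{0,1\}$-valued
function with no total recursive extension, the input being loaded by
initial instructions.

We insert, after each increment of $x_i$, a test which passes to $q_-$
if $x_i=0$. This preserves acceptance and rejection. For $d_1,d_2\geq1$
the machine can also be run with $x$ in
$\Gamma=\mathbb Z/d_1\times\mathbb Z/d_2$. That run copies the original
one until some counter $x_i$ reaches $d_i$, and then the inserted test
leads to $q_-$. Thus one has the following.

\begin{fact}\label{wrap}
If $M$ rejects, then the run over $\Gamma$ from $(q_0,0)$ ends in state
$q_-$, for all $d_1,d_2$. If $M$ accepts, then it ends at $(q_+,0)$,
for all sufficiently large $d_1,d_2$.
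\end{fact}

\subsection{The equations}
Rings are associative with unit. For a prime $p$ we define a finite
system $\Sigma(M,p)$ of equations for rings with an automorphism
$\phi$. The unknowns are
\[
\alpha_i,\ \alpha_i^{-1},\ \lambda_i,\ \lambda_i^{-1},\ h_i\quad(i=1,2),
\qquad f_q,\ g_q\quad(q\text{ a state}),\qquad w.
\]
Write $\theta_if=\alpha_if\alpha_i^{-1}-f$. The equations say the
following.
\begin{itemize}
\item[(E1)] $p\cdot1=0$ and $\alpha_1\alpha_2=\alpha_2\alpha_1$. The
$\alpha_i^{-1},\lambda_i^{-1}$ are inverse to the $\alpha_i,\lambda_i$,
and the $\lambda_i$ commute with all unknowns.
\item[(E2)] $\phi(\alpha_i)=\alpha_i^p$ and
$\phi(\lambda_i)=\lambda_i^p$.
\item[(E3)] For each instruction (A): $f_q=g_qf_{q'}$, and
$\alpha_ig_q\alpha_i^{-1}=\lambda_i^{-v_i}g_q$ for $i=1,2$.
\item[(E4)] For each instruction (T): $f_q-f_{q'}=\theta_ig_q$ and
$\theta_i(f_q-f_{q''})=0$.
\item[(E5)] $f_{q_-}=0$, \ $f_{q_0}=w+\theta_1h_1+\theta_2h_2$, \ and
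$\theta_1w=\theta_2w=0$.
\end{itemize}
The counter values will label eigenspaces for conjugation by
$\alpha_1,\alpha_2$. The only purpose of $\phi$ is to make these
conjugations semisimple.

\begin{lem}\label{reject}
If $M$ rejects, then $w=0$ for every solution of $\Sigma(M,p)$ in a
finite ring with an automorphism.
\end{lem}

\begin{proof}
Automorphisms preserve the orders of units. So, by (E2), the orders of
the $\alpha_i,\lambda_i$ divide some $m$ prime to $p$. Now discard
$\phi$ and (E2), and pass to the subring generated by the solution. Its
central subring $\mathbb F_p[\lambda_1,\lambda_2]$ is a product of
fields. Treating the corresponding direct factors separately, we may
assume that it is a field.

Let $d_i$ be the order of $\lambda_i$. For a ring element $f$ and
$x\in\Gamma$ put
\[
f[x]=\frac1{m^2}\sum_{j,l=0}^{m-1}\lambda_1^{-jx_1}\lambda_2^{-lx_2}\,
\alpha_1^j\alpha_2^l\,f\,\alpha_2^{-l}\alpha_1^{-j}.
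\]
Then $(\theta_if)[x]=(\lambda_i^{x_i}-1)f[x]$, where the factor
$\lambda_i^{x_i}-1$ is zero if $x_i=0$ and invertible otherwise. Hence
(E4) gives $f_q[x]=f_{q'}[x]$ if $x_i=0$, and $f_q[x]=f_{q''}[x]$ if
$x_i\neq0$. From (E3) we get $f_q[x]=g_q\,f_{q'}[x+v]$.

Thus $f_q[x]$ vanishes at a configuration $(q,x)$ whenever it vanishes
at the next one. Since $f_{q_-}=0$, Fact~\ref{wrap} yields
$f_{q_0}[0]=0$. By (E5), $w=w[0]=f_{q_0}[0]=0$.
\end{proof}

\subsection{Solutions in chain rings}
Let $K$ be a finite field of characteristic $p$, let $Q$ be a power of
$p$, and let $N\geq1$. We use the truncated skew polynomial ring
\begin{equation}\label{chain}
R=K\oplus Kt\oplus\dots\oplus Kt^{N-1},\qquad
t\kappa=\kappa^Qt\ \ (\kappa\in K),\qquad t^N=0,
\end{equation}
with the automorphism $\phi(\sum\kappa_jt^j)=\sum\kappa_j^pt^j$. Its
left ideals are the $Rt^j=t^jR$, and $\phi$ fixes each of them.

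\begin{lem}\label{accept}
If $M$ accepts, then for every prime $p$ the system $\Sigma(M,p)$ has a
solution with $w\neq0$ in a ring of the form \eqref{chain}.
\end{lem}

\begin{proof}
Take distinct primes $d_1,d_2\neq p$, large enough for
Fact~\ref{wrap}, and a power $Q>1$ of $p$ with
$Q\equiv1\pmod{d_1d_2}$. Choose $\lambda_i\in\mathbb F_Q$ of order
$d_i$ and a finite field $K\supseteq\mathbb F_Q$ containing elements
$\alpha_i$ with $\alpha_i^{1-Q}=\lambda_i$. For any $N$, (E1) and (E2)
hold and $\alpha_it^j\alpha_i^{-1}=\lambda_i^jt^j$. So $t^j$ lies in
the kernel of $\theta_i$ if $d_i\mid j$, and in its image otherwise.

The map $j\mapsto\bar\jmath=(j,j)$ takes $\mathbb N$ onto $\Gamma$. For
each instruction (A) choose $j_q\in\mathbb N$ with $\bar\jmath_q=-v$,
and put $g_q=t^{j_q}$. Call $(q,x)$ \emph{good} if the run over
$\Gamma$ from $(q,x)$ ends at $(q_+,0)$. In that case let $j(q,x)$ be
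the sum of the chosen exponents over all (A)-steps of this run. Its
image in $\Gamma$ is $x$. Put
\[
f_q=\sum_{x:\ (q,x)\text{ good}}t^{j(q,x)},\qquad w=t^{j(q_0,0)}.
\]

Then (E3) holds, $f_{q_-}=0$, and $\theta_1w=\theta_2w=0$. For an
instruction (T), the terms with $x_i=0$ cancel in $f_q-f_{q'}$, and
those with $x_i\neq0$ cancel in $f_q-f_{q''}$. This gives (E4) for a
suitable $g_q$. All terms of $f_{q_0}-w$ have $x\neq0$, so suitable
$h_1,h_2$ exist. Finally, take $N>j(q_0,0)$.
\end{proof}

\section{A projective modular lattice presentation}\label{pres}

All lattices below are modular. Joins are written $x+y$ and meets $xy$.
Recall that $x\mapsto x+u$ is an isomorphism of $[uv,v]$ onto
$[u,u+v]$, with inverse $y\mapsto yv$.

\subsection{Stars and frames}
A \emph{star} consists of elements $o\leq e$ and finitely many pairs
$a_k,c_k\geq o$ with
\[
a_k+c_k=a_k+e=c_k+e.
\]
Let $X$ be a nonempty set of indices. A \emph{transversal} of $X$ is a
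join $\sum_{k\in X}y_k$ with $y_k\in\{a_k,c_k\}$. Call $X$ \emph{free}
if $ey=o$ for all its transversals $y$. Say that $u$ \emph{avoids} $X$
if even $e(u+y)=o$ for all of them. Put
\[
\bot_X=\sum_{k\in X}a_kc_k,\qquad \top_X=e+\sum_{k\in X}a_k,\qquad
I_X=[\bot_X,\top_X].
\]

\begin{lem}\label{avoid}
If $u$ avoids $X$, then $u\top_X\leq\bot_X$. Hence $x\mapsto x+u$ is an
isomorphism of $I_X$ onto $[u+\bot_X,u+\top_X]$.
\end{lem}

\begin{proof}
For each transversal $y$ one has $\top_X=e+y$, and so
\[
u\top_X\leq(u+y)(e+y)=y+e(u+y)=y.
\]
It remains to see that the meet of all transversals is $\bot_X$. If
$v+c_k$ lies below a transversal, then
$a_k(v+c_k)\leq(e+c_k)(v+c_k)=c_k$, whence
\begin{equation}\label{pair}
(v+a_k)(v+c_k)=v+a_kc_k.
\end{equation}
Apply this to one index $k\in X$ after the other.
\end{proof}

An $(m+1)$-\emph{frame} consists of elements $e,a_1,\dots,a_m$,
independent over some $\bot$, and of common complements $c_k$ of $e$
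and $a_k$ in $[\bot,e+a_k]$.

\begin{cor}\label{frame}
If $X$ is free, then the joins of $\bot_X$ with $e$ and with the
$a_k,c_k$ $(k\in X)$ form a frame $\Phi_X$.
\end{cor}

\begin{proof}
One has $(e+\bot_X)y=\bot_X$ for every transversal $y$, and
$(a_k+\bot_X)(c_k+\bot_X)=\bot_X$ by \eqref{pair}. The element
$v=\bot_X+\sum_{l\in X\setminus\{k\}}a_l$ avoids $\{k\}$, so that
$v(a_k+\bot_X)=\bot_X$ by Lemma~\ref{avoid}.
\end{proof}

\subsection{Perspectivities}
Put $c_{kl}=(a_k+a_l)(c_k+c_l)$. As $a_k+c_k+c_l\geq a_l$, modularity
gives $c_{kl}+a_k=a_k+a_l$. By symmetry,
\begin{equation}\label{axis}
c_{kl}+a_k=a_k+a_l=c_{kl}+a_l,\qquad c_{kl}+c_k=c_k+c_l=c_{kl}+c_l.
\end{equation}

\begin{lem}\label{persp}
Let $X,Y$ be disjoint with $X\cup Y$ free, and let $k\mapsto k'$ be an
injection of $X$ into $Y$. Put $u=\bot_Y+\sum_{k\in X}c_{kk'}$. Then
$\pi(x)=(x+u)\top_Y$ defines an isomorphism of $I_X$ onto an ideal of
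$I_Y$, with inverse $y\mapsto(y+u)\top_X$. For $o\leq b\leq e$ and
$k\in X$ it sends
\[
b+\bot_X\mapsto b+\bot_Y,\quad a_k+\bot_X\mapsto a_{k'}+\bot_Y,\quad
c_k+\bot_X\mapsto c_{k'}+\bot_Y.
\]
\end{lem}

\begin{proof}
By \eqref{axis}, the join of $u$ with a transversal of $X$ or of $Y$
lies below a transversal of $X\cup Y$. So $u$ avoids both $X$ and $Y$.
Also $u\geq\bot_X+\bot_Y$. By Lemma~\ref{avoid}, joining with $u$ maps
$I_X$ and $I_Y$ isomorphically onto $[u,u+\top_X]$ and $[u,u+\top_Y]$.
All claims now follow from $u+a_k=u+a_{k'}$ and $u+c_k=u+c_{k'}$.
\end{proof}

\subsection{Grids}
Consider the index sets
\[
U=\{1,2\},\quad U^*=\{3,4\},\qquad
V_1=\{5,6\},\quad V_2=\{7,8\},\quad V_3=\{9\}.
\]
A \emph{grid} is a star with indices $1,\dots,9$ in which the six sets
$U\cup V_j$ and $U^*\cup V_j$ are free.

\begin{lem}\label{proj}
Given arbitrary elements $e,a_k,c_k$ $(1\leq k\leq9)$, put
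\begin{align*}
e'&=e\prod_k(a_k+c_k),& a_k'&=o'+a_k(c_k+e'),\\
o'&=\sum_ye'y,& c_k'&=o'+c_k(a_k+e'),
\end{align*}
where $y$ ranges over the transversals of the six sets, formed from the
given $a_k,c_k$. The primed elements form a grid. If the given elements
belong to a grid, then that grid is reproduced.
\end{lem}

\begin{proof}
By modularity and $e'\leq a_k+c_k$, each of $a_k'+e'$, $c_k'+e'$, and
$a_k'+c_k'$ equals $(a_k+e')(c_k+e')$. A primed transversal $y'$ lies
below $o'+y$ for the corresponding $y$. Hence
$o'\leq e'y'\leq o'+e'y=o'$. The last claim is read off from the
formulas.
\end{proof}

In a grid, Lemma~\ref{persp} provides maps
\[
\pi_j\colon I_{V_j}\to I_U,\qquad \pi_j^*\colon I_{V_j}\to I_{U^*}
\qquad(j=1,2,3),
\]
where the least index is sent to the least index. For $j=1,2$ these are
onto. The maps
\[
\phi=\pi_1(\pi_1^*)^{-1}\pi_2^*\pi_2^{-1},\qquad
\psi=\pi_1(\pi_1^*)^{-1}\pi_3^*\pi_3^{-1}
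\]
are given by lattice terms in the argument and the grid.
Lemma~\ref{persp} yields at once the following.

\begin{cor}\label{auto}
The map $\phi$ is an automorphism of $I_U$, and $\psi$ is an
automorphism of $[\bot_U,\bot_U+e+a_1]$. Both fix all elements of
$[\bot_U,\bot_U+e]$ and the members of $\Phi_U$ in their domains.
\end{cor}

\section{Coordinates and stable elements}\label{coor}

Fix a grid in a finite modular lattice. In this section we work inside
$I_U$. We write $\bot=\bot_U$, denote the members of $\Phi_U$ simply by
$e,a_1,a_2,c_1,c_2$, and put $c=c_{12}$. These members form a star over
$o=\bot$ in which $U$ is free.

\subsection{Coordinate ring}
The following is von Neumann's construction \cite{neu}. For modular
lattices without complementation see \cite{art,fr1}.

\begin{fact}\label{vn}
Let $e,a_1,a_2,c_1,c_2$ be part of a $4$-frame over $\bot$ in a modular
lattice. The complements of $e$ in $[\bot,e+a_1]$ form a ring with zero
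$a_1$ and unit $c_1$ under
\begin{align*}
x\oplus y&=(e+a_1)\bigl[(x+c)(e+a_2)+(y+a_2)(e+c)\bigr],\\
x\otimes y&=(e+a_1)\bigl[(x+c_2)(a_1+a_2)+(y+c)(e+a_2)\bigr].
\end{align*}
\end{fact}

Since $\bot_{V_3}$ avoids $U$, joining with it maps $I_U$
isomorphically onto an interval, and $\Phi_U$ onto part of the
$4$-frame $\Phi_{U\cup V_3}$. So these formulas define a ring
$R(\Phi_U)$. For $x\in R(\Phi_U)$ put $\im x=e(a_1+x)$.

As an example, take the submodule lattice of the free left $R$-module
with basis $\varepsilon_0,\varepsilon_1,\varepsilon_2$ and its
\emph{canonical frame} $e=R\varepsilon_0$, $a_k=R\varepsilon_k$,
$c_k=R(\varepsilon_k-\varepsilon_0)$. Substitution into the formulas
shows that $\xi\mapsto R(\varepsilon_1-\xi\varepsilon_0)$ identifies
$R$ with the coordinate ring, and that $\im\xi=R\xi\varepsilon_0$.

\subsection{Stable elements}
For $b\in[\bot,e]$ put $b_i=a_i(b+c_i)$, $i=1,2$. For $x\in R(\Phi_U)$
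and $b,d\in[\bot,e]$ write
\[
x\colon b\to d\quad\text{if}\quad b_1\leq d+x.
\]
In the example, this says that right multiplication by $\xi$ maps the
left ideal given by $b$ into that given by $d$.

\begin{lem}\label{rules}
Suppose $x\colon b\to d$.
\begin{itemize}
\item[(i)] If $y\colon b\to d$, then $x\oplus y\colon b\to d$.
\item[(ii)] If $y\colon d\to f$, then $x\otimes y\colon b\to f$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{axis}, $c$ avoids $\{1\}$ and $\{2\}$, so joining with $c$
preserves meets within $[\bot,e+a_i]$. Thus
$b_i+c=(a_1+a_2)(b+c_1+c_2)$ for both $i$. In particular
$b_2\leq b_1+c\leq d+x+c$, and meeting with $e+a_2$ gives
\begin{equation}\label{two}
b_2\leq d+(x+c)(e+a_2).
\end{equation}

(i) One has $b_1\leq(b_2+c)(b_1+a_2)=b_2+c(b_1+a_2)$, and
\[
c(b_1+a_2)\leq(e+c)(d+y+a_2)=d+(y+a_2)(e+c).
\]
Combine this with \eqref{two} and meet with $e+a_1$.

(ii) Since $d\leq d_2+c_2$, one has
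\[
b_1\leq(a_1+a_2)(d_2+c_2+x)=d_2+(x+c_2)(a_1+a_2).
\]
By \eqref{two} applied to $y$, $d_2\leq f+(y+c)(e+a_2)$. Again, meet
with $e+a_1$.
\end{proof}

Call $x$ \emph{stable} if $x\colon b\to b$ for all $b\in[\bot,e]$. This
is Freese's notion without the requirement of invertibility.

\begin{lem}\label{stable}
The stable elements form a subring $S$ of $R(\Phi_U)$. The map $\psi$
permutes $S$, and $\phi$ restricts to a ring automorphism of $S$. For
each $d\in[\bot,e]$, the set $J_d=\{x\in S\mid\im x\leq d\}$ is a
two-sided ideal of $S$ with $\phi(J_d)=J_d$.
\end{lem}

\begin{proof}
The set $S$ contains $a_1$ and $c_1$, and is closed under $\oplus$ and
$\otimes$ by Lemma~\ref{rules}. Being finite, it is a subring. From
$x+\im x=a_1+x$ and $e(d+x)=d$ we see that $\im x\leq d$ is equivalent
to $a_1\leq d+x$, that is, to $x\colon e\to d$. So $J_d$ is an ideal,
again by Lemma~\ref{rules}.

The sets $S$ and $J_d$ are defined within $[\bot,e+a_1]$ in terms of
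elements which $\phi$ and $\psi$ fix, by Corollary~\ref{auto}. Hence
both maps permute them. Finally, $\phi$ fixes all of $\Phi_U$, so it
preserves $\oplus$ and $\otimes$.
\end{proof}

\section{Glueing and basic models}\label{models}

\subsection{Realizing two automorphisms}

\begin{fact}[Hall and Dilworth \cite{hd}]\label{hd}
Let $P,P^*$ be finite modular lattices, and identify a filter of $P$
with an ideal of $P^*$ by an isomorphism. The union is a modular
lattice having $P$ as an ideal and $P^*$ as a filter.
\end{fact}

We write $L(E)$ for the submodule lattice of a left module $E$, and
$\varepsilon_k$ for free generators.

\begin{lem}\label{model}
Let $R$ be a finite ring. Let $\phi_0$ and $\psi_0$ be automorphisms of
$L(R\varepsilon_0+R\varepsilon_1+R\varepsilon_2)$ and
$L(R\varepsilon_0+R\varepsilon_1)$, respectively. Assume that both fix
all submodules of $R\varepsilon_0$ and the members of the canonical
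frame in their domains. Then some finite modular lattice contains a
grid with the following properties.
\begin{itemize}
\item[(i)] $I_U=L(R\varepsilon_0+R\varepsilon_1+R\varepsilon_2)$, the
frame $\Phi_U$ is the canonical one, $\phi=\phi_0$, and $\psi=\psi_0$.
\item[(ii)] The elements $A=a_1+\dots+a_4$ and $B=a_5+\dots+a_9$
satisfy $eA=eB=o$ and $(e+A)(e+B)=e$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{One half.} Take the free module on
$\varepsilon_0,\varepsilon_1,\varepsilon_2,\varepsilon_5,\dots,
\varepsilon_9$. Put $o=0$, $e=R\varepsilon_0$, and
$W=R\varepsilon_1+R\varepsilon_2$. Let $F_0=0$, and let $F_j$ be
spanned by the $\varepsilon_k$ with $k\in V_1\cup\dots\cup V_j$. Put
\[
P=\bigcup_{j=1}^3[F_{j-1},\,e+W+F_j],\qquad
D_j=[F_{j-1},\,e+F_j],\qquad D=\bigcup_{j=1}^3D_j.
\]
As the endpoints of the intervals increase with $j$, the set $P$ is a
sublattice of the submodule lattice. Its ideal below $e+F_3$ is $D$,
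and $x\mapsto x+W$ is an isomorphism of $D$ onto its filter above $W$.

For $k\in U$ let $a_k,c_k$ be the members of the canonical frame. For
$k\in V_j$ put
\[
a_k=F_{j-1}+R\varepsilon_k,\qquad
c_k=F_{j-1}+R(\varepsilon_k-\varepsilon_0).
\]
This is a star in $P$ in which each $U\cup V_j$ is free, and
$I_{V_j}=D_j$. In particular, the maps $\pi_j$ are defined.

\emph{The twist.} Consider the automorphisms
\[
\gamma_1=\mathrm{id},\qquad\gamma_2=\pi_2^{-1}\phi_0\pi_2,\qquad
\gamma_3=\pi_3^{-1}\psi_0\pi_3
\]
of $D_1,D_2,D_3$. By Lemma~\ref{persp}, $\gamma_j$ fixes the $a_k,c_k$
with $k\in V_j$ and all $b+F_{j-1}$ with $b\leq e$. Hence it also fixes
all $b+F_j$. The only overlaps are
$D_j\cap D_{j+1}=\{b+F_j\mid b\leq e\}$, so the $\gamma_j$ combine to a
bijection $\gamma$ of $D$.

Let $x\leq y$ with $x\in D_i$ and $y\in D_j$. If $i\geq j$, then
$x\in D_j$ as well, and $\gamma x\leq\gamma y$. If $i<j$, then with
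$b=ey$ one has
\[
x\leq y(e+F_i)=b+F_i\leq b+F_{j-1}\leq y,
\]
whence $\gamma x\leq b+F_i\leq b+F_{j-1}\leq\gamma y$. The same applies
to $\gamma^{-1}$. So $\gamma$ is an automorphism of $D$.

\emph{The glueing.} Let $y\mapsto y^*$ be an isomorphism of $P$ onto a
copy $P^*$. Glue the two by Fact~\ref{hd}, identifying $x+W$ with
$(\gamma x)^*$ for $x\in D$. Then $0^*=W$, and for $x\in D$ and
$y\in P$,
\begin{equation}\label{mixed}
x+y^*=(\gamma x+y)^*,\qquad x\cdot y^*=\gamma^{-1}(\gamma x\cdot y).
\end{equation}
Indeed, $x+y^*=x+W+y^*$. And with
$z=\gamma^{-1}(\gamma x\cdot y)\leq x$ one has
$x\cdot y^*=x(x+W)y^*=x(z+W)=z$.

Put $a_{k+2}=a_k^*$ and $c_{k+2}=c_k^*$ for $k=1,2$. Since $\gamma$
fixes $e$ and the $a_k,c_k$ with $k\geq5$, \eqref{mixed} shows that we
have a star, and that each transversal of $U^*\cup V_j$ is $y^*$ for a
transversal $y$ of $U\cup V_j$. As $e\cdot y^*=\gamma^{-1}(ey)=0$, this
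star is a grid. Moreover $A=W^*$, $e+A=(e+W)^*$, and $B=F_3$, so (ii)
follows from \eqref{mixed}.

If $u$ is the element defining $\pi_j$ in Lemma~\ref{persp}, then $u^*$
is the one defining $\pi_j^*$. Hence, for $x\in D_j$,
\[
\pi_j^*x=(x+u^*)(\top_U)^*=(\pi_j\gamma_jx)^*.
\]
So for $j=1,2,3$ the map $\pi_j^*\pi_j^{-1}$ sends $y$ to $y^*$,
$(\phi_0y)^*$, and $(\psi_0y)^*$, respectively. This proves (i).
\end{proof}

\subsection{Automorphisms of a line}
Like the subgroup lattice of $(\mathbb Z/p^N)^2$, the lattice $L(R^2)$
over a chain ring has automorphisms which are only piecewise linear.

\begin{lem}\label{line}
Let $R$ be as in \eqref{chain}. Let $\eta\colon K\to R$ be a map which
induces a permutation of $K=R/Rt$, with $\eta(0)=0$ and $\eta(1)=1$.
Then there is $\psi_0$ as in Lemma~\ref{model} which sends
$R(\varepsilon_1-\kappa\varepsilon_0)$ to
$R(\varepsilon_1-\eta(\kappa)\varepsilon_0)$ for all $\kappa\in K$.
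\end{lem}

\begin{proof}
Put $E=R\varepsilon_0+R\varepsilon_1$. For $i<N$, multiplication by
$t^i$ induces a semilinear bijection $E/tE\to t^iE/t^{i+1}E$ of
$2$-dimensional $K$-spaces. Let $X$ be a submodule not among
$E,tE,\dots,t^NE$, and let $i$ be maximal with $X\subseteq t^iE$. By
Nakayama's Lemma, $X+t^{i+1}E=t^iH$ for a unique maximal submodule $H$
of $E$. Call $H$ the \emph{direction} of $X$.

Suppose that $Y\supseteq X$ has another direction $H'$, with exponent
$j\leq i$. Then $X+t^{i-j}Y+t^{i+1}E=t^iH+t^iH'=t^iE$, and Nakayama's
Lemma gives
\begin{equation}\label{waist}
X\subseteq t^iE\subseteq Y.
\end{equation}

The maximal submodules are $H_\infty=R\varepsilon_0+tE$ and
$H_\kappa=R(\varepsilon_1-\kappa\varepsilon_0)+tE$ for $\kappa\in K$.
Let $\sigma_\infty$ be the identity. Let $\sigma_\kappa$ be the linear
automorphism of $E$ which fixes $\varepsilon_0$ and sends
$\varepsilon_1-\kappa\varepsilon_0$ to
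$\varepsilon_1-\eta(\kappa)\varepsilon_0$. Define $\psi_0$ to fix all
$t^iE$ and to act as $\sigma_\kappa$ on the submodules of direction
$H_\kappa$, for $\kappa\in K\cup\{\infty\}$.

The directions are permuted, so $\psi_0$ is bijective. It preserves
order by \eqref{waist}, since every $\sigma_\kappa$ fixes the $t^iE$.
The same holds for its inverse. The nonzero submodules of
$R\varepsilon_0$ have direction $H_\infty$, and
$\sigma_0=\sigma_1=\mathrm{id}$. So $\psi_0$ fixes the required
elements.
\end{proof}

\section{Unsolvability}\label{unsolv}

\begin{proof}[Proof of Theorem~\ref{main}]
From a machine $M$ we compute an identity $\beta_M$ in $8$ variables.
It will hold in all finite modular lattices if $M$ rejects, and fail in
one of them if $M$ accepts. By Theorem~\ref{minsky} this suffices.

\textbf{The identity.} The variables are $e,A,B,C_1,\dots,C_5$. Form
the terms
\begin{gather*}
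c_k=C_k(e+A),\quad c_{k+4}=C_k(e+B)\quad(1\leq k\leq4),\qquad c_9=C_5,\\
a_k=(c_k+e)A\quad(1\leq k\leq4),\qquad a_k=(c_k+e)B\quad(5\leq k\leq9),
\end{gather*}
and substitute them into Lemma~\ref{proj}. The resulting terms evaluate
to a grid under every assignment in a modular lattice. The operations
$\oplus,\otimes,\phi,\psi,\im$ of this grid, and the positive integers
of its coordinate ring, are thereby expressed by terms.

Let $\xi_1,\dots,\xi_r$ be the unknowns of $\Sigma(M,p)$. Their number
does not depend on $p$, so we may choose a prime $p>4r+1$. As
$p\cdot1=0$ belongs to the system, negatives can be replaced by
$(p-1)$-fold sums. The system then takes the form $s_1=\dots=s_m=0$,
with terms $s_\nu$ in $+,\cdot,1,\phi$. Turn $w$ and the $s_\nu$ into
lattice terms $\hat w$ and $\hat s_\nu$ by reading these operations in
$R(\Phi_U)$ and substituting
\[
\hat\xi_j=\psi(2j)\oplus\psi(2j+1)\qquad(1\leq j\leq r).
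\]
Let $\beta_M$ be the following inequality, written as an equation:
\[
\im\hat w\ \leq\ \im\hat s_1+\dots+\im\hat s_m.
\]

\textbf{Case 1: $M$ rejects.} Take any assignment in a finite modular
lattice, and let $d$ be the value of the right hand side. By
Lemma~\ref{stable}, the integers lie in $S$, and hence so do the
$\hat\xi_j$. By the same lemma, $\phi$ induces an automorphism of the
finite ring $S/J_d$. All $\hat s_\nu$ lie in $J_d$, so the cosets of
the $\hat\xi_j$ solve $\Sigma(M,p)$. Lemma~\ref{reject} gives
$\hat w\in J_d$, which is $\beta_M$.

\textbf{Case 2: $M$ accepts.} Take $R$ and a solution
$\xi_1,\dots,\xi_r$ with $w\neq0$ from Lemma~\ref{accept}. Applying the
automorphism of $R$ to coordinates gives a lattice automorphism
$\phi_0$ as required in Lemma~\ref{model}, since all left ideals are
fixed.

Put $\eta(0)=0$ and $\eta(1)=1$. For $j=1,\dots,r$ in turn, choose
$\kappa\in\mathbb F_p$ such that
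\[
\eta(2j)=\kappa\quad\text{and}\quad\eta(2j+1)=\xi_j-\kappa
\]
differ modulo $Rt$ from each other and from the $2j$ earlier values.
This excludes at most $4j+1<p$ choices. Extend $\eta$ to $K$ so that it
induces a permutation, and take $\psi_0$ from Lemma~\ref{line}.

In the lattice of Lemma~\ref{model}, give $e,A,B$ their values there,
and put $C_k=c_k+c_{k+4}$ for $k\leq4$ and $C_5=c_9$. For $k\leq4$ one
has $c_k\leq e+A$ and $c_{k+4}\leq e+B$. So Lemma~\ref{model}(ii) gives
\[
C_k(e+A)=c_k+c_{k+4}e=c_k,\qquad(c_k+e)A=a_k+eA=a_k.
\]
The same calculation with $B$ recovers the remaining elements. By
Lemma~\ref{proj}, our terms evaluate to the grid of Lemma~\ref{model}.

Its coordinate ring is $R$, with the given automorphism, and
$\hat\xi_j=\eta(2j)+\eta(2j+1)=\xi_j$. So the right hand side of
$\beta_M$ is $0$, while the left hand side is $Rw\varepsilon_0\neq0$.
\end{proof}

\section{Remarks}

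The proof applies to every class of finite modular lattices which
contains the lattices used in Case~2. For the least number of variables
with undecidable theory, asked for in \cite[Section~9]{h}, it leaves
the values $4,\dots,8$, since Dedekind's free modular lattice on three
generators is finite.

Chain rings were preferred to group rings for the following reason. For
the canonical frame over a ring $R$, an element $\xi$ is stable if and
only if $I\xi\subseteq I$ for every left ideal $I$. If
$R=\mathbb F_pG$ and $g,h\in G$, then $I=R(1-h)$ satisfies
$Ig\subseteq I$ only when $g^{-1}hg\in\langle h\rangle$. In
\cite[Section~7.2]{h}, stability is asserted for arbitrary $g\in G$, in
lattices containing all these left ideals. I have not been able to
reconcile the two statements. The proof given here does not depend on
this point.

\end{document}
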